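\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{obstruction}{Donaldson obstruction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Spherical 3-manifolds and rational homology balls]
{Spherical 3-manifolds and rational homology balls without correction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Choe and Park's classification of the spherical
3-manifolds that bound smooth rational homology 4-balls. Beyond Lisca's result
for lens spaces, the only obstruction needed is Donaldson's theorem, applied
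through a count of coordinates. All the required balls and cobordisms come from
one handle slide. No Heegaard Floer theory or machine computation is used.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds below are smooth, compact and oriented. A \emph{rational homology
ball} is a 4-manifold with the rational homology of $B^4$. Casson asked which
3-manifolds occur as the boundary of one \cite[Problem 4.5]{Kirby}. The question
matters for knot concordance, because the branched double cover of a slice knot
is such a boundary. It also matters for rational blow-downs, in which these
balls are the pieces glued in.

Casson and Harer \cite{CH} constructed many Seifert fibered examples. Lisca
\cite{Lisca} settled the case of lens spaces: he found an explicit set
$\mathcal R\subset\Q$ such that, for coprime $p>q>0$, the space $L(p,q)$ bounds
a rational homology ball exactly when $p/q\in\mathcal R$. Lecuona
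\cite{Lec1,Lec2} then treated several families with three exceptional fibers.

Choe and Park extended Lisca's classification to all \emph{spherical}
3-manifolds, the quotients of $S^3$ by finite groups of rotations acting freely.
These fall into the cyclic, dihedral, tetrahedral, octahedral and icosahedral
types $\mathbf C,\mathbf D,\mathbf T,\mathbf O,\mathbf I$. Our purpose is to
give a simpler proof of their main theorem. The notation is explained in
Section~\ref{sec:seifert}.

\begin{theorem}[{\cite[Theorem 1.1]{CP}}]\label{thm:main}
Up to orientation, the spherical 3-manifolds that bound smooth rational homology
balls are exactly the following, where $p>q>0$ are coprime:
\begin{itemize}
\item $S^3$, and $L(p,q)$ with $p/q\in\mathcal R$;
\item $D(p,q)$ with $p-q=1$, or with $(p-q)/q'\in\mathcal R$, where
$0<q'<p-q$ and $q'\equiv q \pmod{p-q}$;
\item $T_3$, $T_{27}$ and $I_{49}$.
\end{itemize}
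\end{theorem}

The degenerate cases $S^3$ and $p-q=1$ are left implicit in \cite{CP}. As in
that paper, Lisca's theorem is an input. We use it only to express in terms of
$\mathcal R$ the condition that a lens space bounds. Choe and Park also compute
orders in the rational homology cobordism group, and we do not revisit that
separate result.

The hard case of Theorem~\ref{thm:main} is the family $I_{30(b-2)+19}$. Whenever
$|H_1|$ is a square, the lattice of its canonical plumbing embeds in the
diagonal lattice of the same rank, so Donaldson's theorem gives nothing for that
filling. Choe and Park therefore write these manifolds as surgeries on the
trefoil and compute Heegaard Floer correction terms, for two infinite families
and three exceptional cases. They give a second argument for $b>5$ using the
Greene--Jabuka obstruction \cite{GJ} (see also \cite{GO}), which again rests on
correction terms.

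Our observation is that Donaldson's theorem does suffice if one uses a definite
filling of the \emph{opposite} sign. Its lattice contains two chains of vectors
of norm $2$. These occupy all but two coordinates and leave no room for a
certain pair of vectors of norm $3$. A shorter form of the same count handles
type $\mathbf T$. On the constructive side, we slide one meridian over another
in the usual surgery diagram. A flat band gives the cobordisms to lens spaces
needed for types $\mathbf D$ and $\mathbf T$. A half-twisted band gives the
balls for $T_{27}$ and $I_{49}$, and replaces the ribbon move exhibited for
$I_{49}$ in \cite{CP}. Table~\ref{tab} shows where each case is treated.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clll}
Type & Manifolds & Bounds a ball & Proved in\\ \hline
$\mathbf C$ & $L(p,q)$ & iff $p/q\in\mathcal R$ & \cite{Lisca}\\ \hline
$\mathbf D$ & $D(p,q)$ & iff $L(p-q,q)$ does & Section \ref{sec:D}\\ \hline
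$\mathbf T$ & $T_{6(b-2)+3}$ & iff $b=2,6$ & Section \ref{sec:T}\\
 & all others & never & Section \ref{sec:T}\\ \hline
$\mathbf O$ & all & never & Section \ref{sec:O}\\ \hline
$\mathbf I$ & $I_{30(b-2)+19}$ & iff $b=3$ & Sections \ref{sec:I19}, \ref{sec:I49}\\
 & all others & never & Section \ref{sec:I}\\ \hline
\end{tabular}
\medskip
\caption{The cases of Theorem \ref{thm:main}.}\label{tab}
\end{table}

Several ingredients are borrowed. The reduction by the order of $H_1$ and the
argument for $I_{30(b-2)+1}$ follow \cite{CP}. Using both orientations is the
strategy of \cite{Lisca}, where counting the coordinates of chains is also a
basic tool. The second filling is the one that Choe and Park built for another
purpose in \cite[Proposition 4.3]{CP0}. The flat-band case of
Proposition~\ref{prop:slide} is an instance of Lecuona's result on complementary
legs \cite{Lec1,Lec2}. Building a ball by surgering to $S^1\times S^2$ is the
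method of \cite{CH}.

\subsection*{Organization}
Section~\ref{sec:seifert} fixes notation. Section~\ref{sec:obs} sets up the
obstruction and the two fillings. Section~\ref{sec:DT} contains the handle slide
and treats types $\mathbf D$ and $\mathbf T$. Section~\ref{sec:OI} treats types
$\mathbf O$ and $\mathbf I$.

\section{Spherical manifolds as Seifert manifolds}\label{sec:seifert}

\subsection{Seifert manifolds}
For $s_1,\dots,s_n\in\Q$, let $S(s_1,\dots,s_n)$ be the result of $0$-surgery on
an unknot $C$ and $(1/s_i)$-surgery on $n$ parallel meridians of $C$. Entries
equal to $0$ may be inserted or erased. We use the following standard facts
\cite[Section 5.3]{GS}.
\begin{itemize}
\item By a slam-dunk, we may erase the first meridian and give $C$ the
coefficient $-s_1$. In particular $S(p/q)$ is $L(p,q)$ up to orientation.
\item By Rolfsen twists, the manifold is unchanged if we add to the $s_i$
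integers whose sum is zero.
\item Negating all the $s_i$ reverses the orientation.
\item If $\alpha_i$ is the denominator of $s_i$, the manifold is a rational
homology sphere exactly when $\sum s_i\ne0$, and then
$|H_1|=\alpha_1\cdots\alpha_n\,|s_1+\dots+s_n|$.
\end{itemize}

\subsection{Spherical manifolds}
Type $\mathbf C$ consists of $S^3$ and the lens spaces. By Seifert's
classification \cite[Chapter 6]{Orlik}, every other spherical manifold is, up to
orientation,
\begin{equation}\label{eq:Y}
Y=S\Bigl(b,-\frac12,-\frac{\beta_2}{\alpha_2},-\frac{\beta_3}{\alpha_3}\Bigr),
\qquad b>\frac12+\frac{\beta_2}{\alpha_2}+\frac{\beta_3}{\alpha_3}.
\end{equation}
Here $b\ge2$ is an integer, $0<\beta_i<\alpha_i$ are coprime, and
$(\alpha_2,\alpha_3)$ is $(2,\alpha)$, $(3,3)$, $(3,4)$ or $(3,5)$ for type
$\mathbf D$, $\mathbf T$, $\mathbf O$ or $\mathbf I$ respectively.

We use the names from \cite{CP}. For coprime $p>q>0$ put
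$D(p,q)=S(\frac pq,-\frac12,-\frac12)$. Every manifold of type $\mathbf D$ has
this form, with $p/q=b-\beta_3/\alpha_3$. The manifolds \eqref{eq:Y} of the
remaining types are called $T_k$, $O_k$ and $I_k$, where
\begin{equation}\label{eq:orders}
\begin{aligned}
|H_1(T_k)|&=3k, & k&=6b-3-2\beta_2-2\beta_3,\\
|H_1(O_k)|&=2k, & k&=12b-6-4\beta_2-3\beta_3,\\
|H_1(I_k)|&=k, & k&=30b-15-10\beta_2-6\beta_3.
\end{aligned}
\end{equation}

\section{An obstruction to rational ball fillings}\label{sec:obs}

\subsection{Donaldson obstruction}
Give $\Z^N$ its standard inner product. The \emph{norm} of a vector $v$ is
$v\cdot v$, and $\supp v$ is the set of coordinates at which $v$ is nonzero.
Donaldson's theorem \cite{Don} says that the intersection lattice of a closed
positive definite 4-manifold is isometric to some $\Z^N$.

\begin{obstruction}
Let $X$ be a simply connected positive definite 4-manifold with
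$\partial X=\pm Y$, and let $N=b_2(X)$. If $Y$ bounds a rational homology ball,
then $H_2(X)$ is isometric to a sublattice of $\Z^N$ of index
$\sqrt{|H_1(Y)|}$.
\end{obstruction}

Indeed, capping $X$ with the ball gives a closed positive definite manifold with
$b_2=N$. The determinant of $H_2(X)$ equals both $|H_1(Y)|$ and the square of
the index.

\subsection{Two definite fillings}\label{sec:fillings}
Let $0<r_1,\dots,r_n\le1$ be rational. Expand each $1/r_i$ as a continued
fraction $a_1-1/(a_2-\cdots-1/a_\ell)$ with all $a_j\ge2$, or as the single term
$1$ if $r_i=1$. The $i$th \emph{leg} is the path with weights
$a_1,\dots,a_\ell$. The vertices of all the legs form a basis of a positive
definite lattice $H$, in which different legs are orthogonal.

\smallskip
\emph{The plumbing $P(b;r_1,\dots,r_n)$.} Join the first vertex of each leg to a
central vertex of weight $b$, and plumb disk bundles over spheres along this
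tree. The result is simply connected, and slam-dunks show that its boundary is
$S(-b,r_1,\dots,r_n)$. Its form is rationally $H\oplus\langle b-\sum r_i\rangle$,
so it is positive definite when $b>\sum r_i$. This applies to $-Y$ for every $Y$
in \eqref{eq:Y}. Hence \emph{if $Y$ bounds a rational homology ball, then
$|H_1(Y)|$ is a square.}

\smallskip
\emph{The manifold $X(r_1,\dots,r_n)$.} In the Kirby diagram of
$P(0;r_1,\dots,r_n)$, replace the $0$-framed central unknot by a dotted circle.
The boundary is still $S(r_1,\dots,r_n)$. The first 2-handle of each leg runs
once over the new 1-handle, and the other 2-handles miss it. So the manifold is
simply connected, and its intersection lattice is
\[
\ker(\varphi\colon H\to\Z),
\]
where $\varphi$ is $1$ on the first vertex of each leg and $0$ on the other
vertices. This lattice is positive definite, of rank one less than that of $H$.
It has a basis consisting of the differences between the first vertices of
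consecutive legs, together with all the non-first vertices.

\subsection{Counting coordinates}
A \emph{chain} of length $\ell\ge1$ is a sequence $v_1,\dots,v_\ell$ of vectors
of norm $2$ with $v_j\cdot v_{j+1}=\pm1$ and $v_i\cdot v_j=0$ for $|i-j|>1$. The
support of a chain in $\Z^N$ is the union of the sets $\supp v_j$.

\begin{lemma}\label{lem:count}
Let $\Lambda\subset\Z^N$ be a sublattice of odd index. Consider mutually
orthogonal chains that together form part of a basis of $\Lambda$.
\begin{enumerate}
\item Their supports are disjoint, and a chain of length $\ell$ has support of
size $\ell+1$.
\item If $w\in\Z^N$ is orthogonal to one of the chains, then $\supp w$ either
contains the support of that chain or is disjoint from it.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector of norm $2$ has two nonzero entries, each $\pm1$. Since the index is
odd, a basis of $\Lambda$ reduces to a basis of $(\Z/2)^N$. So two different
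basis vectors of norm $2$ have different supports. They therefore share one
coordinate if their product is $\pm1$, and none if it is $0$. Thus different
chains have disjoint supports, and along a chain
$\supp v_j=\{i_j,i_{j+1}\}$ for distinct $i_1,\dots,i_{\ell+1}$. Finally,
$w\cdot v_j=0$ gives $|w_{i_j}|=|w_{i_{j+1}}|$, which proves (2).
\end{proof}

We will also use that a vector of norm $3$ in $\Z^N$ has exactly three nonzero
entries.

\section{Manifolds of type $\mathbf D$ and $\mathbf T$}\label{sec:DT}

\subsection{A handle slide}
Recall that a cobordism is a \emph{rational homology cobordism} if the
inclusions of both ends are isomorphisms on rational homology. In that case one
end bounds a rational homology ball if and only if the other does.

\begin{proposition}\label{prop:slide}
Let $m,n$ be nonzero integers, and suppose that $Y=S(s,\frac1m,\frac1n)$ is a
rational homology sphere.
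\begin{enumerate}
\item If $m+n=0$, then $Y$ is rational homology cobordant to $S(s)$.
\item If $m+n\in\{\pm1,\pm3\}$ and $s=-4/(m+n)$, then $Y$ bounds a rational
homology ball.
\end{enumerate}
\end{proposition}

\begin{proof}
Present $Y$ by the unknot $C$ with coefficient $-s$ and two parallel copies
$K_1,K_2$ of its meridian $\mu$, with framings $m,n$. Slide $K_1$ over $K_2$
along a band to be chosen below. Since $K_1$ and $K_2$ have linking number $0$,
the resulting knot $K$ has framing $m+n$. Now erase $K_2$, and let $Y'$ be the
manifold given by surgery on $C\cup K$. Then $Y$ is obtained from $Y'$ by
attaching one 2-handle, along $K_2$.

In case (1), take a band lying in the annulus between $K_1$ and $K_2$. Once
$K_2$ is erased, $K$ is a $0$-framed unknot split from $C$. Hence
$Y'=S(s)\,\#\,(S^1\times S^2)$.

In case (2), let $\delta=\pm1$ be the sign of $m+n$, so that $m+n=2\delta\pm1$.
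Put a half twist in the band, so that $K$ is the $(2,\delta)$-cable of $\mu$.
Thus $K$ lies on the boundary torus of a neighborhood of $\mu$, and this torus
induces the framing $2\delta$ on $K$. Surgery on $K$ with framing $2\delta\pm1$
amounts to regluing the neighborhood by a Dehn twist along $K$. It is therefore
the same as $\frac{2\delta\pm1}{4}$-surgery on $\mu$; this is the cabling
formula of \cite[Section 7]{Gordon}. So $Y'$ is surgery on the Hopf link
$C\cup\mu$ with the reciprocal coefficients $\frac4{m+n}$ and $\frac{m+n}4$.
The two filling slopes agree on the torus between the components, and hence
$Y'=S^1\times S^2$.

In both cases we get a cobordism $W$, with one 1-handle and one 2-handle, from a
rational homology sphere $Y_0$ to $Y$. Here $Y_0$ is $S(s)$ in case (1) and
$S^3$ in case (2). Because $b_1(Y)=0$, the 2-handle passes over the 1-handle a
nonzero number of times algebraically. So $H_*(W,Y_0;\Q)=0$, and by duality
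$H_*(W,Y;\Q)=0$.
\end{proof}

\begin{remark}
We claim no novelty for the examples in (2). For $m+n=-3$ they are the branched
double covers of the pretzel knots $P(1,3,m,-m-3)$, which we recall as a known
ribbon family. The case $m=2$, used below, is the ribbon knot $10_{48}$.
\end{remark}

\subsection{Type $\mathbf D$}\label{sec:D}
We have $D(p,q)=S(\frac{p-q}{q},\frac12,-\frac12)$. By
Proposition~\ref{prop:slide}(1), it is rational homology cobordant to
$S(\frac{p-q}q)$. The latter is $S^3$ if $p-q=1$, and is $\pm L(p-q,q')$
otherwise. Lisca's theorem now gives the second item of Theorem~\ref{thm:main}.

\subsection{Type $\mathbf T$}\label{sec:T}

\begin{proposition}\label{prop:T}
The manifold $T_k$ bounds a rational homology ball if and only if $k=3$ or
$k=27$.
\end{proposition}

\begin{proof}
If $3k$ is a square, then $3$ divides $k$, and \eqref{eq:orders} forces
$\{\beta_2,\beta_3\}=\{1,2\}$. So it is enough to consider
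\[
T_{6(b-2)+3}=S\bigl(b-\tfrac32,\tfrac13,-\tfrac13\bigr).
\]
By Proposition~\ref{prop:slide}(1), we may replace this manifold by
$L_b=S(b-\frac32)$, for which $|H_1|=2b-3$.

For $b\le6$, this order is a square only when $b=2$ or $b=6$. Both cases bound:
$L_2=S^3$, and $L_6=S(4,-\frac12,1)$ is covered by
Proposition~\ref{prop:slide}(2) with $(m,n)=(-2,1)$.

Suppose that $b\ge7$ and that $L_b$ bounds a rational homology ball. The
manifold $L_b$ is the boundary of $X(1,\dots,1,\frac12)$, with $b-2$ entries
equal to $1$. The legs are single vertices $\ep_0,\dots,\ep_{b-3}$ of weight $1$
and a vertex $a$ of weight $2$. The Donaldson obstruction embeds $\ker\varphi$
in $\Z^{b-2}$ with odd index. By Lemma~\ref{lem:count}, the chain
$\ep_1-\ep_2,\dots,\ep_{b-4}-\ep_{b-3}$ occupies $b-3\ge4$ coordinates. The
vector $\ep_0-a$ has norm $3$ and is orthogonal to the chain, so it vanishes on
all of them. Only one coordinate remains for its three nonzero entries, a
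contradiction.
\end{proof}

\section{Manifolds of type $\mathbf O$ and $\mathbf I$}\label{sec:OI}

\subsection{Type $\mathbf O$}\label{sec:O}
Here $\beta_3$ is odd, so $|H_1|\equiv2\pmod4$ by \eqref{eq:orders}. This is not
a square, and no manifold of type $\mathbf O$ bounds a rational homology ball.

\subsection{Type $\mathbf I$}\label{sec:I}
By \eqref{eq:orders}, the order of $H_1$ is odd, is congruent to $-\beta_2$
modulo $3$, and is congruent to $-\beta_3$ modulo $5$. It can be a square only
if $\beta_2=2$ and $\beta_3\in\{4,1\}$. This leaves two families.

\subsubsection{The family $I_{30(b-2)+1}$}
For $\beta_3=4$, use the plumbing $P(b;\frac12,\frac23,\frac45)$, which has
$b_2=8$. Its legs are orthogonal chains of lengths $1$, $2$ and $4$. By
Lemma~\ref{lem:count}, an embedding of odd index would need at least $2+3+5=10$
coordinates. So no member of this family bounds a rational homology ball.

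\subsubsection{The family $I_{30(b-2)+19}$}\label{sec:I19}
This is the case $\beta_3=1$.

\begin{proposition}\label{prop:I19}
If $I_{30(b-2)+19}$ bounds a rational homology ball, then $b=3$.
\end{proposition}

\begin{proof}
For $b=2,4,5,6$, the orders $19,79,109,139$ are not squares. Suppose then that
$b\ge7$ and that a ball exists. Write
\[
I_{30(b-2)+19}=S\bigl(b,-\tfrac12,-\tfrac23,-\tfrac15\bigr)
=\partial X\bigl(\underbrace{1,\dots,1}_{b-3},\tfrac12,\tfrac13,\tfrac45\bigr).
\]
The legs are single vertices $\ep_0,\dots,\ep_{b-4}$ of weight $1$, a vertex $a$
of weight $2$, a vertex of weight $3$, and a path $c_1,c_2,c_3,c_4$ with all
weights $2$. So $H$ has rank $b+3$, and the Donaldson obstruction embeds
$\ker\varphi$ in $\Z^{b+2}$ with odd index.

Let $E$ and $F$ be the supports of the orthogonal chains
\[
\ep_1-\ep_2,\ \dots,\ \ep_{b-5}-\ep_{b-4}
\qquad\text{and}\qquad c_2,\ c_3,\ c_4 .
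\]
By Lemma~\ref{lem:count}(1), they are disjoint, with $|E|=b-4\ge3$ and $|F|=4$.
Exactly two coordinates lie outside $E\cup F$. Consider the vectors
\[
x=\ep_0-a,\qquad z=\ep_0-c_1
\]
of $\ker\varphi$. Both have norm $3$, and $x\cdot z=1$. We apply
Lemma~\ref{lem:count}(2) to each.

The vector $x$ is orthogonal to both chains. Its support is too small to contain
$F$, so it misses $F$. It does not fit in the two coordinates outside $E\cup F$,
so it meets $E$ and therefore contains $E$. As $|E|\ge3$, we get $\supp x=E$.

The vector $z$ is orthogonal to the first chain. Its support meets $F$, since
$z\cdot c_2\ne0$. That leaves at most two nonzero entries for $E$, so $\supp z$
cannot contain $E$ and must miss it.

Thus $x$ and $z$ have disjoint supports, which contradicts $x\cdot z=1$.
\end{proof}

\subsection{A rational homology ball for $I_{49}$}\label{sec:I49}
In the remaining case $b=3$, we have
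\[
I_{49}=S\bigl(3,-\tfrac12,-\tfrac23,-\tfrac15\bigr)
=S\bigl(\tfrac43,\tfrac12,-\tfrac15\bigr).
\]
This bounds a rational homology ball by Proposition~\ref{prop:slide}(2) with
$(m,n)=(2,-5)$. All five types have now been treated, and
Theorem~\ref{thm:main} is proved. \qed

\end{document}
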